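\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{define}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim*}{Claim}

\begin{document}

\title{On embedding graphs of girth five in their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{packable} if it is isomorphic to a subgraph of its complement. Faudree, Rousseau, Schelp and Schuster [Embedding graphs in their complements, Czechoslovak Mathematical Journal, 1981] conjectured that every graph of girth at least five, other than a star, is packable. We prove their conjecture for all sufficiently large graphs. We further show that triangles are almost irrelevant: for large $n$, every $n$-vertex $C_4$-free graph of maximum degree at most $n-5$ is packable, and this bound is sharp. We also obtain an asymptotically sharp degree condition under which two different $C_4$-free graphs pack.
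\end{abstract}
\maketitle

\section{Introduction}\label{intro}

One of the oldest questions on graph packing asks which graphs can be embedded in their own complement. Two $n$-vertex graphs $G$ and $H$ \emph{pack} if there is a bijection from $V(G)$ to $V(H)$ that maps no edge of $G$ to an edge of $H$, and $G$ is \emph{packable} if it packs with a copy of itself. In the 1970s, Bollob\'as and Eldridge~\cite{be}, Burns and Schuster~\cite{bs1}, and Sauer and Spencer~\cite{ss} showed that every $n$-vertex graph with at most $n-2$ edges is packable. The \emph{star} $K_{1,n-1}$ shows that this bound cannot be raised.

The non-packable graphs with $n-1$ or $n$ edges were determined soon afterwards~\cite{bs2,frss}. Apart from the star, each of them contains a cycle of length three or four. This led to the following conjecture, which places no bound on the number of edges.

\begin{conj}[Faudree, Rousseau, Schelp and Schuster~\cite{frss}]\label{frssconj}
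Every graph which contains no cycle of length three or four, and which is not a star, is packable.
\end{conj}

Progress has come from two directions. One is to forbid more cycles: Wo\'zniak~\cite{woz} proved the conjecture for graphs of girth at least eight, and Brandt~\cite{brandt} for girth at least seven. The other is to limit the number of edges: the conjecture was verified in~\cite{frss} for graphs with at most $6n/5-2$ edges. To our knowledge, the strongest results in both directions are those of G\"orlich and \.Zak.

\begin{thm}[G\"orlich and \.Zak~\cite{gz1,gz2}]\label{gzthm}
Let $G$ be an $n$-vertex graph which is not a star.
\begin{itemize}
\item If $G$ has girth at least six, then $G$ is packable.
\item If $G$ has girth at least five, $e(G)\leq (2-\varepsilon)n$ and $n$ is sufficiently large in terms of $\varepsilon>0$, then $G$ is packable.
\end{itemize}
\end{thm}

Note that a graph of girth five may have $\Theta(n^{3/2})$ edges, far more than the second part of Theorem~\ref{gzthm} allows.

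\subsection{A packing result for graphs of girth five}
Our main result establishes Conjecture~\ref{frssconj} for all but finitely many graphs.

\begin{thm}\label{mainthm}
There exists $n_0\in\mathbb N$ such that every graph on $n\geq n_0$ vertices which has girth at least five and is not a star is packable.
\end{thm}

The absence of triangles is needed only when some vertex has at most three non-neighbours.

\begin{thm}\label{c4thm}
There exists $n_0\in\mathbb N$ such that every $C_4$-free graph $G$ on $n\geq n_0$ vertices with $\Delta(G)\leq n-5$ is packable.
\end{thm}

In Section~\ref{exsec} we show that $n-5$ cannot be replaced by $n-4$.

Our exchange argument has a parallel in the work of Freschi, Hyde and Treglown~\cite{fht} on graph deficiency, a notion due to Nenadov, Sudakov and Wagner~\cite{nsw}. There one measures how far a graph $F$ is from containing a given structure by the least $t$ for which the join $F*K_t$ contains it. The key step~\cite[Lemma~4.1]{fht} is a vertex modification. One lifts all constraints at a vertex, finds the structure, and then restores the constraints by exchanging that vertex with another. This succeeds when there are more candidate exchanges than the constraints can block. (Exchanges of vertices have a long history in packing; see e.g.~\cite{ss}.)

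We use exchanges to place linearly many vertices. In the language of deficiency, we first embed $G$ in $\overline{G}*K_t$, where $t$ is a small multiple of $n$, and then use exchanges to lower $t$ to zero. In~\cite{fht} the candidate exchanges are supplied by $K_t$. This is not enough here, since a vertex with $\sqrt n$ neighbours, each placed on a vertex of degree $\sqrt n$, could be blocked everywhere. We therefore choose the first embedding at random, and show that it admits linearly many exchanges at every vertex. For this we resample a neighbourhood in a hard-core model. That technique comes from work on independent sets and colourings of triangle-free graphs by Shearer~\cite{shearer}, Davies, Jenssen, Perkins and Roberts~\cite{djpr}, Molloy~\cite{molloy} and Bernshteyn~\cite{bern}.

\subsection{A packing theorem for two $C_4$-free graphs}
The classical degree condition for packing two different graphs is as follows.

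\begin{thm}[Sauer and Spencer~\cite{ss}]\label{ssthm}
If $G$ and $H$ are $n$-vertex graphs with $2\Delta(G)\Delta(H)<n$, then $G$ and $H$ pack.
\end{thm}

The Bollob\'as--Eldridge--Catlin conjecture (see~\cite{be,kky}) asserts that $(\Delta(G)+1)(\Delta(H)+1)\leq n+1$ suffices. Cames van Batenburg and Kang~\cite{ck1,ck2} proved cases of it in which short even cycles are forbidden. We show that when both graphs are $C_4$-free, even linear degrees can be permitted.

\begin{thm}\label{twothm}
For every $\varepsilon>0$ there exists $n_0\in\mathbb N$ with the following property. Let $G$ and $H$ be $C_4$-free graphs on $n\geq n_0$ vertices. Suppose that, in each of $G$ and $H$, the degrees of any two distinct vertices sum to at most $(1-\varepsilon)n$. Then $G$ and $H$ pack.
\end{thm}

In particular, two large $C_4$-free graphs of maximum degree at most $(1/2-\varepsilon)n$ pack. Both this statement and Theorem~\ref{twothm} are asymptotically best possible.

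\smallskip

Section~\ref{notsec} contains notation and some standard estimates, and Section~\ref{exsec} contains the extremal examples. We prove Theorem~\ref{twothm} in Section~\ref{twosec}, and Theorems~\ref{mainthm} and~\ref{c4thm} in Section~\ref{mainsec}. Section~\ref{concsec} describes what remains open.

\section{Notation and tools}\label{notsec}

For a graph $F$, a vertex $u$ and a set $S\subseteq V(F)$, we write $N_F(u)$ for the neighbourhood of $u$, and put $d_F(u):=|N_F(u)|$ and $d_F(u,S):=|N_F(u)\cap S|$. The subgraph induced by $S$ is $F[S]$ and the complement of $F$ is $\overline F$. The join $F*K_t$ arises from $F$ by adding $t$ vertices adjacent to all other vertices. A statement made under a hierarchy $a\ll b$ holds whenever $a>0$ is sufficiently small in terms of $b$. Asymptotic notation refers to $n\to\infty$ with all other constants fixed.

In a $C_4$-free graph any two vertices have at most one common neighbour. In particular, each neighbourhood induces a graph of maximum degree at most one. We also need the following consequences.

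\begin{prop}\label{c4prop}
Let $F$ be a $C_4$-free graph on $n$ vertices and let $S\subseteq V(F)$.
\begin{enumerate}[\rm (i)]
\item $\sum_{u\in V(F)}\binom{d_F(u,S)}{2}\leq\binom{|S|}{2}$.
\item $\sum_{v\in S}d_F(v)\leq n+\binom{|S|}{2}$.
\item If $d\geq 2\sqrt n$, then at most $2n/d$ vertices have degree at least $d$.
\item $S$ can be ordered so that each vertex has at most $2\sqrt{|S|}$ earlier neighbours.
\end{enumerate}
\end{prop}

\begin{proof}
The sum in (i) counts each pair of vertices of $S$ at most once. Part (ii) follows since $j\leq 1+\binom j2$ for all integers $j\geq 0$. If (iii) fails, apply (ii) to $s:=\lceil 2n/d\rceil<\sqrt n+1$ vertices of degree at least $d$. This gives $2n\leq n+\binom s2<2n$, a contradiction. Finally, by (i), the minimum degree $\delta$ of an $m$-vertex $C_4$-free graph satisfies $\delta(\delta-1)\leq m-1$, so $\delta\leq 2\sqrt m$. Repeatedly deleting a vertex of minimum degree from $F[S]$ and reversing the order gives (iv).
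\end{proof}

Suppose a random process has at most $N$ steps, and each step is a success with probability at most $p$ given the earlier steps. Then the probability of at least $j$ successes is at most $\binom Nj p^j\leq (eNp/j)^j$. Hence
\begin{equation}\label{tail}
\mathbb P(\text{at least $s$ successes})\leq 2^{-s}\qquad\text{whenever } s\geq 6Np.
\end{equation}
We also use McDiarmid's inequality~\cite{mcd}. If $Z$ is a function of at most $N$ independent random variables, and changing any one of them changes $Z$ by at most $c$, then for all $a>0$,
\begin{equation}\label{mcdeq}
\mathbb P(Z\leq \mathbb EZ-a)\leq \exp\left(-\frac{2a^2}{Nc^2}\right).
\end{equation}

\section{The extremal constructions for Theorem~\ref{c4thm} and Theorem~\ref{twothm}}\label{exsec}

We begin with Theorem~\ref{c4thm}. The following $C_4$-free graph has maximum degree $n-4$. It is one of the exceptional graphs of Burns and Schuster~\cite{bs2}; we include the short proof.

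\begin{prop}
For $n\geq 8$, the disjoint union of $K_{1,n-4}$ and $K_3$ is not packable.
\end{prop}

\begin{proof}
Let $h$ be the centre of the star and let $Z$ be the vertex set of the triangle. Suppose that a permutation $\sigma$ maps no edge to an edge. If $\sigma(h)=h$, then all $n-4>3$ leaves are mapped into $Z$, which is impossible. If $\sigma(h)\in Z$, then the other two vertices of $Z$ have their preimages in $Z$, so an edge is mapped to an edge. Thus $\sigma(h)$ is a leaf, and so $\sigma^{-1}(h)\in Z$. But then the other two vertices of $Z$ have their images in $Z$, a contradiction.
\end{proof}

Next we turn to Theorem~\ref{twothm}. Projective spaces were used in a similar way by Bollob\'as, Kostochka and Nakprasit~\cite{bkn}.

\begin{define}
Let $q$ be a prime power and $n:=q^2+q+1$.
\begin{itemize}
\item The \emph{polarity graph} $ER_q$ has the one-dimensional subspaces of $\mathbb F_q^3$ as vertices, two distinct subspaces being adjacent if they are orthogonal.
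\item The \emph{double star} $DS_n$ is the $n$-vertex tree with two adjacent vertices of degrees $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$.
\end{itemize}
\end{define}

The graph $ER_q$ has $n$ vertices, maximum degree $q+1$ and diameter two, and it is $C_4$-free~\cite{ers}. Any two degrees in $DS_n$ sum to at most $n$. So the next proposition shows that $(1-\varepsilon)n$ cannot be replaced by $n$ in Theorem~\ref{twothm}.

\begin{prop}\label{polarprop}
$DS_n$ and $ER_q$ do not pack.
\end{prop}

\begin{proof}
The two centres of $DS_n$ must be mapped to non-adjacent vertices of $ER_q$, and these have a common neighbour $z$. The preimage of $z$ is adjacent to one of the centres, so some edge is mapped to an edge.
\end{proof}

\section{Proof of Theorem~\ref{twothm}}\label{twosec}

Throughout this section $G$ and $H$ are $n$-vertex graphs on disjoint vertex sets, and a \emph{pair} is an element of $V(G)\times V(H)$. Two pairs $(u,x)$ and $(v,y)$ \emph{clash} if $uv\in E(G)$ and $xy\in E(H)$. A \emph{partial packing} is a set of pairs, no two of which share a vertex or clash. It \emph{covers} the vertices in its pairs. Thus $\overline H*K_t$ contains a copy of $G$ precisely when there is a partial packing of size at least $n-t$, and our aim is to reach $t=0$.

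The proof consists of three lemmas. The first two concern graphs of maximum degree $O(\sqrt n)$. Lemma~\ref{randomlemma} gives an almost complete partial packing that admits many exchanges, and Lemma~\ref{exchangelemma} uses these exchanges to complete it. Lemma~\ref{biglemma} places the vertices of larger degree in advance, as is done for example in~\cite{ay}. This rules out some pairs, so we work with a set $A$ of permitted pairs, as in the list packings of~\cite{gkmy}.

\begin{define}
We call $(G,H,A)$ an \emph{$(n,C,\alpha)$-triple} if
\begin{itemize}
\item $G$ and $H$ are $C_4$-free $n$-vertex graphs of maximum degree at most $C\sqrt n$;
\item $A$ is a set of at least $n^2-n^{1.6}$ pairs, and every vertex of $G$ or $H$ lies in at least $\alpha n$ of them.
\end{itemize}
For a vertex $z$, let $N_A(z)$ be the set of vertices that form a pair of $A$ with $z$. A vertex $v\in V(G)$ is \emph{typical} if $|N_A(v)|\geq n-n^{0.8}$. Given a partial packing $M$, a pair is \emph{$M$-open} if it lies in $A$ and clashes with no member of $M$.
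\end{define}

At most $n^{0.8}$ vertices of $G$ are not typical. Note that the vertices of an $M$-open pair may be covered by $M$.

\begin{lem}\label{randomlemma}
Let $1/n\ll\gamma\ll\eta\ll\alpha,1/C\leq 1$ and let $(G,H,A)$ be an $(n,C,\alpha)$-triple. Then there is a partial packing $M\subseteq A$ such that the following hold.
\begin{enumerate}[\rm (M1)]
\item $|M|\geq(1-\gamma)n$.
\item For every $v\in V(G)$, there are at least $\eta n$ pairs $(w,y)\in M$ such that $(v,y)$ is $M$-open.
\item For every typical $v\in V(G)$ and every $x\in V(H)$, there are at least $\eta n$ pairs $(w,y)\in M$ such that both $(v,y)$ and $(w,x)$ are $M$-open.
\end{enumerate}
\end{lem}

\begin{proof}
Set
\[
D:=C\sqrt n,\qquad f(\beta):=\frac\beta2\, e^{-2C^2/\beta}\qquad\text{and}\qquad \lambda:=\frac{12}{\gamma f(\gamma/2)}.
\]
We may assume that $2\gamma\leq 2\eta\leq f(f(\alpha)/2)\leq f(\alpha)/4$. Choose $M$ at random from all partial packings contained in $A$, with probability proportional to $(\lambda/n)^{|M|}$. For $v\in V(G)$, let $M^v$ be obtained from $M$ by deleting every pair that contains a vertex of $N_G(v)$.

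\begin{claim*}
Let $v\in V(G)$ and $\gamma/2\leq\beta\leq 1$. Let $Y\subseteq N_A(v)$ be a random set determined by $M^v$. Then with probability at least $1-n^{-3}$, either $|Y|<\beta n$, or $(v,y)$ is $M$-open for at least $f(\beta)n$ vertices $y\in Y$.
\end{claim*}

To prove the claim, condition on a value of $M^v$ for which $|Y|\geq\beta n$. For $u\in N_G(v)$, let $L_u$ be the set of $y\in N_A(u)$ such that $M^v\cup\{(u,y)\}$ is a partial packing. Define independent random variables $\xi_u$, for $u\in N_G(v)$, as follows. Each $y\in L_u$ is the value of $\xi_u$ with probability
\[
\frac{\lambda/n}{1+\lambda|L_u|/n}\leq\frac\lambda n,
\]
and with the remaining probability $\xi_u$ is blank. Let $M'$ be the set of pairs $(u,\xi_u)$ with $\xi_u$ not blank, and let $\mathcal E$ be the event that $M'$ is a partial packing. Each possible value of $M'$ has probability proportional to $(\lambda/n)^{|M'|}$. Therefore $M\setminus M^v$ is distributed as $M'$ conditioned on $\mathcal E$.

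Reveal the variables $\xi_u$ one by one. Since $G[N_G(v)]$ has maximum degree at most one, $\mathcal E$ holds provided each $\xi_u$ avoids at most $D$ earlier values and the $H$-neighbourhood of at most one of them. Hence
\[
\mathbb P(\mathcal E)\geq(1-2D\lambda/n)^{D}\geq e^{-4\lambda C^2}.
\]

Let $Z$ be the number of $y\in Y$ that are adjacent in $H$ to none of the $\xi_u$. When $M=M^v\cup M'$, these are exactly the $y\in Y$ for which $(v,y)$ is $M$-open. Put $p_{u,y}:=\mathbb P(\xi_u\in N_H(y))$. Then $p_{u,y}\leq D\lambda/n\leq 1/2$, and $\sum_y p_{u,y}\leq D$ for each $u$. By independence and convexity,
\[
\mathbb EZ=\sum_{y\in Y}\prod_{u}(1-p_{u,y})\geq\sum_{y\in Y}\exp\Big(-2\sum_u p_{u,y}\Big)\geq|Y|\,e^{-2D^2/|Y|}\geq 2f(\beta)n.
\]
Changing one $\xi_u$ changes $Z$ by at most $D$. So \eqref{mcdeq} yields
\[
\mathbb P\big(Z<f(\beta)n\mid\mathcal E\big)\leq e^{4\lambda C^2}\exp\big(-2f(\beta)^2\sqrt n/C^3\big)\leq n^{-3},
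\]
which proves the claim. By symmetry, the claim also holds with the roles of $G$ and $H$ exchanged.

\smallskip

We apply the claim to the following $O(n^2)$ sets.
\begin{enumerate}[(a)]
\item For each vertex $z$ of $G$ or $H$: the set $N_A(z)$, with $\beta=\alpha$.
\item For each $v\in V(G)$: the set $Y_v$ of vertices in $N_A(v)$ not covered by $M^v$, with $\beta=\gamma/2$.
\item For each $v\in V(G)$ and $x\in V(H)$: the set
\[
Y_{v,x}:=\{y\in N_A(v):\text{there is $w$ such that $(w,y)\in M^v$ and $(w,x)$ is $M^v$-open}\},
\]
with $\beta=f(\alpha)/2$.
\end{enumerate}
With probability $1-o(1)$, the conclusion of the claim holds for all of them.

We require two further properties. Firstly, for any set $P$ of pairs, the injection $M\mapsto M\setminus P$ shows that $\mathbb P(P\subseteq M)\leq(\lambda/n)^{|P|}$. A given pair clashes with at most $D^2$ pairs, so the probability that it clashes with at least $j$ members of $M$ is at most $(e\lambda C^2/j)^j$. Thus, with probability $1-o(1)$,
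\begin{equation}\label{fewclash}
\text{every pair clashes with at most $n^{0.1}$ members of $M$.}
\end{equation}
Secondly, let $a(M)$ be the number of $M$-open pairs with both vertices uncovered. These are the pairs of $A$ that can be added to $M$. Counting in two ways the partial packings with one marked pair gives $(\lambda/n)\,\mathbb E\,a(M)=\mathbb E|M|\leq n$. By Markov's inequality, with probability at least $1/2$,
\begin{equation}\label{fewadd}
a(M)\leq 2n^2/\lambda.
\end{equation}
Fix $M$ with all of these properties.

Suppose (M1) fails. Then at least $\gamma n/2$ typical vertices $v$ are uncovered, and each has $|Y_v|\geq\gamma n-n^{0.8}\geq\gamma n/2$. At most $D$ vertices of $Y_v$ are covered by $M$. So (b) gives
\[
a(M)\geq\frac{\gamma n}2\big(f(\gamma/2)n-D\big)\geq\frac{\gamma f(\gamma/2)}4n^2=\frac{3n^2}\lambda,
\]
contradicting \eqref{fewadd}. Hence (M1) holds. Then (M2) follows from (a), since $f(\alpha)-\gamma\geq\eta$.

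For (M3), let $v$ be typical and let $x\in V(H)$. By (a), the pair $(w,x)$ is $M$-open, and so $M^v$-open, for at least $f(\alpha)n$ vertices $w$. Therefore
\[
|Y_{v,x}|\geq f(\alpha)n-\gamma n-D-n^{0.8}\geq f(\alpha)n/2.
\]
By (c), there are at least $2\eta n$ pairs $(w,y)\in M^v$ such that $(v,y)$ is $M$-open and $(w,x)$ is $M^v$-open. If such a pair $(w,x)$ is not $M$-open, then it clashes with some $(u,z)\in M\setminus M^v$. In this case $w\in N_G(u)$, and $(u,z)$ also clashes with $(v,x)$. By \eqref{fewclash}, this happens for at most $n^{0.1}D\leq\eta n$ vertices $w$. This proves (M3).
\end{proof}

It is essential that $\eta$ does not depend on $\gamma$ in Lemma~\ref{randomlemma}. This means that the available exchanges far outnumber the vertices still to be placed.

\begin{lem}\label{exchangelemma}
Let $1/n\ll\alpha,1/C\leq 1$ and let $(G,H,A)$ be an $(n,C,\alpha)$-triple. Then $A$ contains a partial packing of size $n$.
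\end{lem}

\begin{proof}
Choose constants with $1/n\ll\gamma\ll\theta\ll\eta\ll\alpha,1/C$ and put $D:=C\sqrt n$. Let $M$ be given by Lemma~\ref{randomlemma} and let $t:=n-|M|\leq\gamma n$. By Proposition~\ref{c4prop}(iv), the uncovered vertices of $G$ can be listed as $v_1,\dots,v_t$, and those of $H$ as $x_1,\dots,x_t$, so that each has at most $2\sqrt{\gamma n}\leq\theta\sqrt n/2$ earlier neighbours in its list.

We modify the partial packing in $t$ steps; the letter $M$ always refers to the original one. In step $i$ we take two members of $M$ that are still present and make the exchange
\begin{equation}\label{exchange}
(w,y),\ (w',y')\quad\longrightarrow\quad(v_i,y),\ (w,y'),\ (w',x_i).
\end{equation}
Let $P$ be the set of pairs inserted before step $i$, so $|P|\leq 3\gamma n$. Call a vertex \emph{crowded} if more than $\theta\sqrt n$ of its neighbours are covered by $P$. At most $|P|D/(\theta\sqrt n)\leq 3\gamma Cn/\theta$ vertices of $G$ are crowded. A vertex which is not crowded lies in at most $\theta\sqrt n\,D=\theta Cn$ pairs that clash with a member of $P$.

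If $v_i$ or $x_i$ is crowded, we abort the process. Otherwise, choose $(w,y)$ uniformly at random from the remaining members of $M$ for which
\begin{itemize}
\item $(v_i,y)$ is $M$-open and clashes with no member of $P$;
\item $w$ is typical and not crowded.
\end{itemize}
By (M2), the number of choices is at least
\[
\eta n-2\gamma n-\theta Cn-n^{0.8}-3\gamma Cn/\theta\geq\eta n/2.
\]
Next choose $(w',y')$ uniformly at random from the other remaining members of $M$ for which
\begin{itemize}
\item $(w,y')$ and $(w',x_i)$ are $M$-open and clash with no member of $P$;
\item $y'\notin N_H(y)$ and $w'\notin N_G(v_i)\cup N_G(w)$.
\end{itemize}
By (M3) applied to $w$ and $x_i$, the number of choices is at least
\[
\eta n-2\gamma n-1-2\theta Cn-3D\geq\eta n/2.
\]
The last condition ensures that the three new pairs in \eqref{exchange} do not clash with each other. They also clash with no member of $M\cup P$. So \eqref{exchange} produces a partial packing in $A$ which covers $v_i$, $x_i$ and all previously covered vertices.

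It remains to show that with positive probability we never abort. Fix $z\in\{v_i,x_i\}$. The vertices covered by $P$ before step $i$ are the $v_j$ and $x_j$ with $j<i$, together with the vertices of the chosen members of $M$. So if $z$ is crowded at step $i$, then at least $\theta\sqrt n/2$ chosen members of $M$ contain a neighbour of $z$. We make at most $2\gamma n$ choices. Given the earlier ones, each contains a neighbour of $z$ with probability at most $2D/(\eta n)$. Since $24\gamma D/\eta\leq\theta\sqrt n/2$, it follows from \eqref{tail} that $z$ is crowded at step $i$ with probability at most $2^{-\theta\sqrt n/2}$. A union bound over the $2t$ vertices $z$ completes the proof.
\end{proof}

We now allow vertices of large degree. Alternative (B) in the next lemma will be used in Section~\ref{mainsec}.

\begin{lem}\label{biglemma}
Let $1/n\ll\varepsilon\leq 1/2$. Let $G$ and $H$ be $C_4$-free $n$-vertex graphs of maximum degree at most $(1-\varepsilon)n$. Suppose that one of the following holds.
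\begin{enumerate}[\rm (A)]
\item In each of $G$ and $H$, the degrees of any two distinct vertices sum to at most $(1-\varepsilon)n$.
\item In each of $G$ and $H$, at most $\varepsilon n/4$ vertices have degree greater than $4$.
\end{enumerate}
Then $G$ and $H$ pack.
\end{lem}

\begin{proof}
Choose $C$ with $1/n\ll 1/C\ll\varepsilon$. We first prepare each graph $F\in\{G,H\}$ separately.

Let $S$ be the set of vertices of $F$ of degree greater than $C\sqrt n$. By Proposition~\ref{c4prop}(iii), $|S|\leq 2\sqrt n/C$. By Proposition~\ref{c4prop}(i), at most $n^{0.2}$ vertices have $n^{0.4}$ or more neighbours in $S$. Add these vertices to $S$ to obtain a set $B(F)$. Then $|B(F)|\leq 3\sqrt n/C$, and
\begin{equation}\label{outside}
d_F(z)\leq C\sqrt n\quad\text{and}\quad d_F(z,B(F))\leq 2n^{0.4}\qquad\text{for all }z\in V(F)\setminus B(F).
\end{equation}

Call a vertex \emph{eligible} if it lies outside $B(F)$, has at most one neighbour in $B(F)$ and, under (B), has degree at most $4$. At most $|B(F)|+\binom{|B(F)|}2+\varepsilon n/4\leq\varepsilon n/2$ vertices are not eligible. Divide the eligible vertices into classes according to their neighbour in $B(F)$, where each vertex with no such neighbour forms a class of its own. If some class has size at least $\varepsilon n/2$, let $U_1(F)$ be such a class. Otherwise let $U_1(F)$ be a union of classes with total size between $\varepsilon n/2$ and $\varepsilon n$. In both cases $|U_1(F)|\leq(1-\varepsilon)n$.

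Let $U_2(F)$ consist of the other eligible vertices. Let $B_1(F)$ consist of the vertices of $B(F)$ with a neighbour in $U_1(F)$, and let $B_2(F):=B(F)\setminus B_1(F)$. Then for $i=1,2$,
\begin{equation}\label{split}
|U_i(F)|\geq\varepsilon n/2\quad\text{and there are no edges between $U_i(F)$ and $B_{3-i}(F)$.}
\end{equation}

Next we construct a partial packing that covers $B(G)$ and $B(H)$. Order $B(G)$ as in Proposition~\ref{c4prop}(iv), so that each vertex has at most $2n^{1/4}$ earlier neighbours. Consider the vertices $h\in B(G)$ in turn. If $h\in B_i(G)$, choose $y_h$ uniformly at random from the unused vertices of $U_i(H)$ that are not adjacent to $y_{h'}$ for any earlier neighbour $h'$ of $h$. By \eqref{outside} and \eqref{split}, there are at least $\varepsilon n/2-O(n^{3/4})\geq\varepsilon n/4$ choices. In the same way, for $i=1,2$ and $x\in B_i(H)$, choose $g_x\in U_{3-i}(G)$; note the change of index. Put
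\[
M_0:=\{(h,y_h):h\in B(G)\}\cup\{(g_x,x):x\in B(H)\}.
\]
These pairs are disjoint, and two pairs of the same kind do not clash. Suppose that $h\in B_i(G)$, $x\in B(H)$ and $y_hx\in E(H)$. Then \eqref{split} gives $x\in B_i(H)$. So $g_x\in U_{3-i}(G)$, and hence $hg_x\notin E(G)$. Thus $M_0$ is a partial packing.

We claim that with probability $1-o(1)$,
\begin{equation}\label{allowed}
\text{each uncovered vertex lies in at most $(1-2\varepsilon/3)n$ pairs that clash with a member of $M_0$.}
\end{equation}
By symmetry it suffices to consider vertices $z\in V(H)\setminus B(H)$. By \eqref{outside}, the number of such pairs containing $z$ is at most
\begin{equation}\label{blocked}
2n^{0.4}\cdot C\sqrt n+\sum_{h\in B(G)\,:\,y_h\in N_H(z)}d_G(h).
\end{equation}
Given the earlier choices, $y_h\in N_H(z)$ holds with probability at most $p:=4C/(\varepsilon\sqrt n)$. By \eqref{tail}, with probability $1-o(1)$ the sum in \eqref{blocked} has at most $n^{0.05}$ terms for every $z$. Call $h$ \emph{huge} if $d_G(h)\geq n^{0.9}$. The vertices which are not huge then contribute at most $n^{0.95}$ to the sum.

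By Proposition~\ref{c4prop}(iii) there are at most $2n^{0.1}$ huge vertices. So the probability that three of them appear in the sum for some $z$ is at most $n(2n^{0.1}p)^3=O(n^{-0.2})$. Under (B), each $y_h$ has at most four neighbours, so the probability that two huge vertices appear in the sum for some $z$ is at most $(2n^{0.1})^2\cdot 4p=O(n^{-0.3})$. Under either assumption, therefore, with probability $1-o(1)$ the huge vertices contribute at most $(1-\varepsilon)n$ for every $z$. This proves \eqref{allowed}. Fix such an $M_0$.

Delete the vertices covered by $M_0$ to obtain graphs $G'$ and $H'$ on $n'\geq n-2\sqrt n$ vertices. Let $A$ be the set of pairs in $V(G')\times V(H')$ that clash with no member of $M_0$. By \eqref{outside} and Proposition~\ref{c4prop}(ii), the number of pairs excluded is at most
\[
C\sqrt n\,\Big(\sum_{h\in B(G)}d_G(h)+\sum_{x\in B(H)}d_H(x)\Big)\leq 4Cn^{3/2}\leq(n')^{1.6}.
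\]
Together with \eqref{outside} and \eqref{allowed}, this shows that $(G',H',A)$ is an $(n',2C,\varepsilon/2)$-triple. By Lemma~\ref{exchangelemma}, $A$ contains a partial packing of size $n'$. Its union with $M_0$ is a partial packing of size $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twothm}]
We may assume that $\varepsilon\leq 1/2$. The theorem is then Lemma~\ref{biglemma} under alternative~(A).
\end{proof}

\section{Proof of Theorems~\ref{mainthm} and~\ref{c4thm}}\label{mainsec}

Lemma~\ref{biglemma} does not apply when one vertex is adjacent to almost all others. In that situation we construct a packing directly.

\begin{lem}\label{hublemma}
Let $n$ be sufficiently large and let $G$ be a $C_4$-free $n$-vertex graph with $\Delta(G)\geq 0.99n$. Suppose that $\Delta(G)\leq n-5$, or that $G$ is triangle-free and $\Delta(G)\leq n-2$. Then $G$ is packable.
\end{lem}

\begin{proof}
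Let $h$ be a vertex of maximum degree. Put $Z:=V(G)\setminus(N_G(h)\cup\{h\})$ and $z:=|Z|$. Then $1\leq z\leq n/100$, and $z\geq 4$ if $G$ contains a triangle. Let $K$ be the set of vertices in components of $G-h$ that meet $Z$, and let $L:=N_G(h)\setminus K$. Every vertex other than $h$ has at most one neighbour in $N_G(h)$. It follows that
\[
|K|\leq 3z,\qquad |L|\geq 0.96n,\qquad \Delta(G[L])\leq 1\qquad\text{and}\qquad\Delta(G-h)\leq z+1.
\]
Moreover, there are no edges between $K$ and $L$.

Let $y$ be a vertex of minimum degree in $G[Z]$, and note that $N_G(y)\subseteq K$. We claim that there are a set $Z'\subseteq Z$ and a bijection $\tau:Z'\to N_G(y)$ which maps no edge to an edge. If $G$ is triangle-free, then $N_G(y)$ is an independent set of size at most $z$, so this is clear.

Suppose instead that $G$ contains a triangle, so $z\geq 4$. Then $y$ has at most $z-3$ neighbours in $Z$. Indeed, otherwise the complement of $G[Z]$ has maximum degree at most one, and $G[Z]$ contains a $4$-cycle. Hence $d_G(y)\leq z-2$, and the edges of $G[N_G(y)]$ form a matching of size at most $\lfloor(z-2)/2\rfloor$. Any four vertices include two that are non-adjacent, so we can greedily find $\lfloor(z-2)/2\rfloor$ disjoint non-edges in $Z$. Map one such non-edge onto each edge of $G[N_G(y)]$, and map further vertices of $Z$ onto the rest of $N_G(y)$. This proves the claim.

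We define a permutation $\sigma$ of $V(G)$ in three stages.
\begin{itemize}
\item Let $\sigma(h):=y$, let $\sigma$ agree with $\tau$ on $Z'$, and map $K\setminus Z'$ injectively to an independent subset of $L$. This is possible as $|K|\leq|L|/2$.
\item Pick $g\in L$ and let $\sigma(g):=h$. If $g$ has a neighbour $g'\in L$, then $G$ contains a triangle, so $d_G(y)\leq z-2$. In this case let $\sigma(g')$ be a vertex of $Z\setminus(N_G(y)\cup\{y\})$.
\item The vertices still to be mapped lie in $L$, so the edges among them form a matching. The set $R$ of unused images has size at least $0.95n$ and does not contain $h$. So the complement of $G[R]$ has minimum degree at least $|R|/2$, and it has a Hamilton cycle by Dirac's theorem~\cite{dirac}. Map the remaining vertices onto $R$ so that each edge among them goes to an edge of this cycle.
\end{itemize}
No edge at $h$ is mapped to an edge, because $\sigma^{-1}(N_G(y))\subseteq Z$. No edge inside $K$ is mapped to an edge, by the choice of $\tau$ and because all edges of $G[\sigma(K)]$ lie inside $N_G(y)$. The edges inside $L$ are mapped to non-edges in the last two stages. These are all the edges of $G$, so $G$ is packable.
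\end{proof}

\begin{proof}[Proof of Theorems~\ref{mainthm} and~\ref{c4thm}]
Let $n$ be sufficiently large and let $G$ be an $n$-vertex graph as in either theorem. In particular, $G$ is $C_4$-free.

\smallskip

{\it Case (i): $\Delta(G)\geq 0.99n$.}
A triangle-free graph with a vertex of degree $n-1$ is a star. So $G$ satisfies the hypothesis of Lemma~\ref{hublemma}, and is therefore packable.

\smallskip

{\it Case (ii): $\Delta(G)<0.99n$ and there are distinct vertices $h_1,h_2$ with $d_G(h_1)+d_G(h_2)>(1-1/2000)n$.}
Let $N:=N_G(h_1)\cup N_G(h_2)$ and $Z:=V(G)\setminus(N\cup\{h_1,h_2\})$. Since $h_1$ and $h_2$ have at most one common neighbour, $|Z|\leq n/2000+1$. Every vertex other than $h_1$ and $h_2$ has at most two neighbours in $N$, and so at most four neighbours outside $Z$. Thus a vertex of degree greater than $4$ either lies in $Z\cup\{h_1,h_2\}$, or is one of at most $2|Z|$ vertices of $N$ with a neighbour in $Z$. There are at most $3|Z|+2\leq n/400$ such vertices. Hence $G$ is packable by Lemma~\ref{biglemma}, applied with $\varepsilon=1/100$ under alternative~(B).

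\smallskip

{\it Case (iii): the degrees of any two distinct vertices sum to at most $(1-1/2000)n$.}
Here $G$ is packable by Theorem~\ref{twothm} with $\varepsilon=1/2000$.
\end{proof}

\section{Concluding remarks}\label{concsec}

We have shown that Conjecture~\ref{frssconj} has at most finitely many counterexamples. Our argument says nothing about graphs with fewer than $n_0$ vertices, and the value of $n_0$ it gives is far too large for these to be checked by computer. A proof for every $n$ would have to deal with graphs such as the Hoffman--Singleton graph, which is $7$-regular on $50$ vertices and so does not satisfy even the Bollob\'as--Eldridge--Catlin condition.

For two different graphs, the obstruction in Proposition~\ref{polarprop} uses the polarity graph, which contains triangles. It is possible that the degree condition in Theorem~\ref{twothm} can be relaxed once triangles are forbidden.

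\begin{question}
Let $\varepsilon>0$ and let $n$ be sufficiently large. Do any two $n$-vertex graphs of girth at least five and maximum degree at most $(1-\varepsilon)n$ pack?
\end{question}

It would also be natural to look for a version of Theorem~\ref{c4thm} that gives $k$ edge-disjoint copies of $G$ in $K_n$, for fixed $k\geq 3$.

\end{document}
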